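# Minimax estimation of high-dimensional long-run variance and precision matrices under long-range dependence and arbitrary outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how accurately the memory parameters, the long-run variance matrix and the precision matrix of a $p$-dimensional stationary Gaussian series can be estimated when an adversary replaces a fraction $\varepsilon$ of the $N$ observations of every component. For smoothness $\beta$ and smallest memory parameter $d\in(-1/2,1/2)$, the entrywise minimax rate for the memory parameters and the long-run coherences is
$$\Big(\frac{\log (ep)}{N}\Big)^{\frac{\beta}{2\beta+1}}+\Big(\varepsilon\sqrt{1+\max\{-d,0\}\log(1/\varepsilon)}\Big)^{\frac{2\beta}{2\beta+1-2d}}.$$
The long-run variance matrix costs exactly one more logarithmic factor. Thus long memory makes estimation more robust, and the logarithm of $\varepsilon$ above is needed precisely under antipersistence. The rates are attained in polynomial time, without knowledge of $\varepsilon$ or of the memory parameters. When whole observations are replaced, the minimax rates in spectral norm are also found, and their outlier terms do not depend on $p$. The main tools are a calibrated estimator of the variance of a moving average, and a coupling of Gaussian series that disagree at as few times as possible.

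*AMS subject classification:* 62M15, 62G35, 62C20.
*Keywords:* high-dimensional time series, long-range dependence, spectral density estimation, adversarial contamination, optimal transport.

## 1 Introduction

The long-run variance matrix of a multivariate time series and its inverse record which components move together at low frequencies, and which do so directly. Baek, Düker and Pipiras (2023) showed that both can be estimated in high dimension under unknown long-range dependence, and used them to build networks of stock market volatilities. Data of this kind contain crashes, recording errors and imputed values. These are a particular threat at low frequencies. The relevant statistics are averages over long stretches of time, so a few bad observations reach many of them.

This paper finds the exact price of such outliers, up to constants, for short-range dependence, long-range dependence and antipersistence. All results are non-asymptotic.

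Let $X_n=(X_{1,n},\dots,X_{p,n})'$, $n\in\mathbb Z$, be stationary and Gaussian, with $\operatorname{Cov}(X_{n+k},X_n)=\int_{-\pi}^{\pi}e^{ik\lambda}f_X(\lambda)\,d\lambda$ and
$$f_X(\lambda)=\lambda^{-D_0}G(\lambda)\lambda^{-D_0},\qquad G(\lambda)=G_0+O(\lambda^\beta),\qquad 0<\lambda\le\pi. \tag{1.1}$$
Here $D_0=\operatorname{diag}(d_1,\dots,d_p)$ holds the memory parameters. The Hermitian matrix $G_0$ is the long-run variance matrix, $P_0=G_0^{-1}$ is the precision matrix, and $R_0=(G_{0,rs}/\sqrt{G_{0,rr}G_{0,ss}})$ is the long-run coherence matrix. We observe $Y_1,\dots,Y_N$, which differ from $X_1,\dots,X_N$ in a fraction $\varepsilon\in[0,1]$ of positions. The positions and the new values may depend on the whole series.

With $d_-=\max\{-d,0\}$ and $\varepsilon_d=\varepsilon\sqrt{1+d_-\log(1/\varepsilon)}$, our rates are
$$\delta(u,d)=1\wedge\max\Big\{\Big(\frac uN\Big)^{\frac{\beta}{2\beta+1}},\ \varepsilon_d^{\frac{2\beta}{2\beta+1-2d}}\Big\},\qquad \delta^*(u,d)=\delta(u,d)\log\frac{e}{\delta(u,d)}. \tag{1.2}$$
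The rate $\delta$ applies to $D_0$ and $R_0$, and $\delta^*$ to $G_0$. In the maximum norm, $u=\log(ep)$. Three consequences stand out.

* For $d=0$ the outliers cost $\varepsilon^{2\beta/(2\beta+1)}$, which exceeds the cost $\varepsilon$ familiar from independent data.
* For $d\ge0$ the uncontaminated rate is attainable if and only if the number of outliers per component is at most of order $\sqrt{Nu}\,(N/u)^{d/(2\beta+1)}$. This number grows with the memory.
* For $d<0$, and only then, the adversary gains a factor $\sqrt{\log(1/\varepsilon)}$.

Without outliers, the standard estimator in (1.1) is the local Whittle estimator; see Robinson (1995). Giraitis, Robinson and Samarov (1997) proved that $N^{-\beta/(2\beta+1)}$ is the optimal rate for a single memory parameter.

Robust spectral estimation has been studied since Kleiner, Martin and Thomson (1979); see also Chave, Thomson and Ander (1987). Our contamination is a finite-sample form of the general replacement model of Martin and Yohai (1986). For long memory, robust procedures were developed by Fajardo Molinares, Reisen and Cribari-Neto (2009), Lévy-Leduc et al. (2011) and Kouamo, Lévy-Leduc and Moulines (2013). Adversarial outliers in parametric autoregressions were considered by Bhatia et al. (2016) and Ruwanpathirana and Tyagi (2026). Other recent work in high dimension concerns heavy tails (Xu et al., 2026) and mean shifts (Liu, Song and Feng, 2026).

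The closest minimax results concern independent observations: Chen, Gao and Ren (2018) for covariance matrices and Liu and Gao (2019) for a density at a point. See also Loh and Tan (2018) for cellwise outliers. To our knowledge, the question of Huber (1964), namely the least error that contamination forces on every estimator, has not been answered in the literature for the model (1.1), even when $p=1$.

Section 2 defines the estimators and lists the assumptions. Section 3 gives the main results, Section 4 discusses computation, and Section 5 concludes. Proofs are in Appendices A and B.

*Notation:* We fix $\beta\in(0,2]$, $K\ge2$ and $\mu\in(0,1/4]$. The memory parameters lie in $[\Delta_1,\Delta_2]\subset[-\frac12+\mu,\frac12-\mu]$, where $\Delta_2-\Delta_1\ge\mu$. All constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(\beta,K,\mu)$. The maximum, spectral and Frobenius norms are $\|\cdot\|_{\max}$, $\|\cdot\|$ and $\|\cdot\|_F$. We write $|x|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $e_r$ for the $r$th unit vector. A superscript $Y$ marks a quantity computed from $Y$ instead of $X$.

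## 2 Estimation methods and assumptions

*Filtering:* Let $L\le N/8$ be a power of two and $n=N-4L$. Write $\operatorname{ave}_i$ for $n^{-1}\sum_{i=1}^n$, and put
$$k_t=\frac{L-|t-L|}{L^2}\quad(1\le t\le2L),\qquad Z_i=X_{i+L}-X_i,\qquad W_i=\sum_tk_tZ_{i+t}.$$
The weights sum to one and are at most $1/L$. Their Fourier transform satisfies $|\hat k(\lambda)|=\sin^2(L\lambda/2)/(L\sin(\lambda/2))^2$. Define
$$V^\theta(L)=\mathbb E\,W_{i+\theta L}W_i',\qquad J_\theta(a)=2\int_0^\infty e^{i\theta x}w(x)x^{-a}dx,\qquad w(x)=\frac{64\sin^6(x/2)}{x^4}.$$
By Lemma B.1, $L^{1-a}V^\theta_{rs}(L)$ is close to $\Re(J_\theta(a)G_{0,rs})$, where $a=d_r+d_s$.

As $\theta\to0$, $\Im J_\theta(a)/\theta\to2\int_0^\infty w(x)x^{1-a}dx>0$ uniformly in $|a|\le1-2\mu$. We can therefore fix a negative power of two $\theta_0$ with $\Im J_{\theta_0}(a)\gtrsim1$ on this interval. For real $x,y$, let $\Lambda_a(x,y)$ be the complex number $z$ that solves $J_0(a)\Re z=x$ and $\Re(J_{\theta_0}(a)z)=y$. It is linear in $(x,y)$, with coefficients that are smooth in $a$.

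*A robust variance estimator:* Let $U$ be a scalar centered stationary Gaussian series with autocovariances $\gamma_j$, and let $U^Y_1,\dots,U^Y_{n+2L}$ be a contaminated sample. We estimate $v=\operatorname{Var}(\sum_tk_tU_t)$, given an upper bound $\sigma\in[1/L,1]$ on $\sqrt v$. Put
$$\bar\sigma=\max\{\sigma,L^{-1/2}\},\qquad \varpi=\frac{\sigma^2}{10\bar\sigma^2},\qquad \tau=2\sqrt{\log(1/\varpi)}.$$
Let $\psi$ be a smooth odd function with $\psi(x)=x$ for $|x|\le\tau$, $\psi'(x)=0$ for $|x|\ge\tau+1$, $0\le\psi'\le1$ and $|\psi''|+|\psi'''|\lesssim1$. The estimator has three steps.

1. For $0\le j<2L$, compute $a_j^\pm=\max\{e^{-2},\operatorname{ave}_i\cos(U_i^Y\pm U^Y_{i+j})\}$ and $\tilde\gamma_j=\frac12\log(a_j^-/a_j^+)$.
2. Identify a symmetric $2L\times2L$ Toeplitz matrix $\Gamma$ with its first row $(\gamma_j)$, and set $\|\Gamma\|_*^2=\gamma_0^2+L^{-1}\sum_{j\ge1}\gamma_j^2$. Let $\hat\Gamma$ be the projection of $(\tilde\gamma_j)$, in this norm, on the convex set
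$$\mathcal K=\{\Gamma:\ 0\preceq\Gamma\preceq L\bar\sigma^2I,\ \gamma_0\le1,\ k'\Gamma k\le\sigma^2\}.$$
3. For $\xi\sim\mathcal N(0,\Gamma)$, let $F(\Gamma)=\mathbb E\cos(\sigma^{-1}\sum_tk_t\psi(\xi_t))$ and $m(\Gamma)=\mathbb E\psi'(\xi_1)$. With $T^Y=\operatorname{ave}_i\cos(\sigma^{-1}\sum_tk_t\psi(U^Y_{i+t}))$, output
$$\hat v=k'\hat\Gamma k+\frac{2\sigma^2}{m(\hat\Gamma)^2}\log\frac{F(\hat\Gamma)}{\max\{T^Y,1/2\}}. \tag{2.1}$$

*Estimators at one scale:* Let $[\cdot]$ denote truncation to $[-\log L,\log L]$. Round
$$\tilde\sigma_r=\operatorname{ave}_i\Big|\sum_tk_t[Z^Y_{r,i+t}]\Big|$$
to the nearest power of two in $[1/L,1]$ and call the result $\sigma_r$. Put $S=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$.

For unit vectors $x,y\in\mathbb R^p$, let $\sigma$ be the smallest $\sigma_r$ on their supports. For $\theta\in\{0,\theta_0\}$ and a small constant $c_0$, apply (2.1) to the two series
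$$U_i^\pm=c_0\sigma\,(x'S^{-1}Z_{i+\theta L}\pm y'S^{-1}Z_i). \tag{2.2}$$
Then $\hat B^\theta(x,y)=(\hat v^+-\hat v^-)/(4c_0^2\sigma^2)$ estimates $x'S^{-1}V^\theta S^{-1}y$. Set $\hat V^\theta_{rs}=\sigma_r\sigma_s\hat B^\theta(e_r,e_s)$ and
$$\hat d_r(L)=\frac12+\frac12\log_2\frac{\hat V^0_{rr}(2L)}{\hat V^0_{rr}(L)},$$
projected on $[\Delta_1,\Delta_2]$. With $\hat a=\hat d_r(L)+\hat d_s(L)$ and $\hat\nu_r^2=\hat V^0_{rr}(L)/J_0(2\hat d_r(L))$, define
$$\hat R_{rs}(L)=\frac{\Lambda_{\hat a}(\hat V^0_{rs},\hat V^{\theta_0}_{rs})}{\hat\nu_r\hat\nu_s},\qquad \hat G_{rs}(L)=L^{1-\hat a}\Lambda_{\hat a}(\hat V^0_{rs},\hat V^{\theta_0}_{rs}). \tag{2.3}$$
Any undefined quantity is set to zero.

*Choice of the scale:* We use the reverse Lepski rule of Liu and Gao (2019). Let $\mathcal L$ consist of the powers of two in $[L_0,N^{1/(2\beta+1)}]$, where the constant $L_0$ is a large power of two. Let $\vartheta$ be one of $d_r$, $R_{0,rs}$, $G_{0,rs}$. For a large constant $C_1$, put $b(L)=C_1L^{-\beta}$ in the first two cases and $b(L)=C_1L^{-\beta}\log L$ in the third. Let
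$$\hat L=\max\{L\in\mathcal L:\ |\hat\vartheta(L)-\hat\vartheta(L')|\le2b(L')\text{ for all }L'\in\mathcal L,\ L'\le L\}. \tag{2.4}$$
The final estimator $\hat\vartheta$ is $\hat\vartheta(\hat L)$, projected on the disc of radius $K$. It uses neither $\varepsilon$ nor $D_0$.

**Assumption 1.** $X$ is stationary and Gaussian, with arbitrary mean. It satisfies (1.1) with $d_r\in[\Delta_1,\Delta_2]$, $K^{-1}\le G_{0,rr}\le K$ and $\|G(\lambda)-G_0\|_{\max}\le K\lambda^\beta$ on $(0,\pi]$.

**Assumption 2** (cellwise outliers)**.** For each $r$, there are at most $\varepsilon N$ times $i\le N$ with $Y_{r,i}\ne X_{r,i}$.

**Assumption 3** (for the spectral norm only)**.** $K^{-1}I\preceq G_0\preceq KI$ and $\|G(\lambda)-G_0\|\le K\lambda^\beta$ on $(0,\pi]$. There are at most $\varepsilon N$ times $i\le N$ with $Y_i\ne X_i$.

**Remark 2.1.** The exponent $\beta$ is $2q$ in Baek, Düker and Pipiras (2023). Assumption 1 needs no differentiability and no bound on the eigenvalues of $G(\lambda)$. Under Assumption 2, every observed vector may contain an outlier.

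## 3 Main results

### 3.1 Proof idea

A moving average of length $L$ has size $\sigma\asymp L^{d-1/2}$. After clipping at level $\tau$, the outliers move it by about $\varepsilon\tau$ on average over time. This suggests the error
$$L^{-\beta}+\sqrt{uL/N}+\varepsilon\tau L^{1/2-d}.$$
To reach (1.2) for $d\ge0$, the level $\tau$ must stay bounded. Clipping then causes a bias that does not vanish and that depends on all autocovariances. These can be estimated only within $\varepsilon$, so the plug-in value $k'\hat\Gamma k$ may have relative error $\varepsilon/\sigma^2$. The key point is that the *bias* is less sensitive: the same pilot determines it within relative error $\varepsilon/\bar\sigma$. Calibrating a robust statistic under a fitted model is the idea of robust indirect inference (Genton and Ronchetti, 2003). Here the fitted model is nonparametric.

For the lower bound we couple two Gaussian series so that they rarely differ. The link between robustness and such Ornstein-type distances appears in Papantoni-Kazakos and Gray (1979) and Liu et al. (2021). We bound the distance by splitting the score into terms, each of which is centered given all observations but one. The score is a quadratic form in a dual series with spectral density proportional to $f_X^{-1}$. If $X$ is antipersistent, the dual series has long memory. As in the reduction principle of Taqqu (1975), its local averages then change little when it is replaced by a nonlinear transform with the same first Hermite coefficient. A transform concentrated in the tails saves the factor $\sqrt{\log(1/\varepsilon)}$.

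### 3.2 Statements

The first result concerns the estimator (2.1).

**Proposition 3.1.** *Suppose that $U^Y$ and $U$ differ in at most $4\varepsilon N$ positions, and that*
$$\gamma_0\le1,\qquad v\le\sigma^2,\qquad 2\pi f_U\le L\bar\sigma^2,\qquad 2\pi|\hat k|^2f_U\le L\sigma^2. \tag{3.1}$$
*For $1\le u\le2N/L$, with probability at least $1-2e^{-u}$,*
$$|\hat v-v|\lesssim\sigma^2\Big(\frac{\varepsilon\tau}{\sigma}+\sqrt{\frac{uL}{N}}\Big).$$

This leads to entrywise bounds in which each pair of components benefits from its own memory.

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold and $u\ge1$. With probability at least $1-Cp^2e^{-u}$, for all $r,s$,*
$$|\hat d_r-d_r|\lesssim\delta(u,d_r),\qquad|\hat R_{rs}-R_{0,rs}|\lesssim\delta(u,d_r\wedge d_s),\qquad|\hat G_{rs}-G_{0,rs}|\lesssim\delta^*(u,d_r\wedge d_s).$$

From now on, $\delta(u)=\delta(u,\Delta_1)$, $\delta^*(u)=\delta^*(u,\Delta_1)$ and $\ell=\log(ep)$. The next theorem needs no sparsity.

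**Theorem 3.2.** *There are estimators $\check R$ and $\check G$, not depending on $\varepsilon$, with the following property. Under Assumptions 1 and 3, for $u\ge1$, with probability at least $1-Cp^2e^{-u}$,*
$$\|\check R-R_0\|+\|\check R^{-1}-R_0^{-1}\|\lesssim\delta(p+u),$$
$$\|\check G-G_0\|+\|\check G^{-1}-P_0\|\lesssim\delta(p+u)+\delta^*(u).$$

With $u$ a constant multiple of $\ell$, both theorems are optimal for all $N$, $p$ and $\varepsilon$.

**Theorem 3.3.** *Fix any estimator and any one of the inequalities*
$$\|\tilde D-D_0\|_{\max}\ge c\,\delta(\ell),\qquad\|\tilde R-R_0\|_{\max}\ge c\,\delta(\ell),\qquad\|\tilde G-G_0\|_{\max}\ge c\,\delta^*(\ell),$$
$$\|\tilde R-R_0\|\ge c\,\delta(p),\qquad\|\tilde G-G_0\|\ge c\,(\delta(p)+\delta^*(\ell)),$$
*where $c>0$ is a constant and $p\ge2$ in the statements on $R_0$. There is a pair $(X,Y)$ satisfying Assumptions 1–3 for which the inequality holds with probability at least $1/3$. The same is true with $R_0^{-1}$ in place of $R_0$ and $P_0$ in place of $G_0$.*

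**Remark 3.1.** Some quantitative bound such as $K$ is indispensable. Suppose an estimator of the memory parameter is consistent on clean data for every smooth positive $G$. Apply Lemma B.4 with $d=0$, $\mu=1/4$, $a=1/32$ and $h$ small. It shows that, for every $\varepsilon>0$, white noise with a fraction $\varepsilon$ of outliers can be brought within total variation $1/4$ of a fixed clean series with memory $1/32$, for all $N$. The worst-case asymptotic error of the estimator therefore does not tend to zero with $\varepsilon$.

### 3.3 Graphical model selection consistency

Let $\rho=C\delta(u)$ be the bound on $\|\hat R-R_0\|_{\max}$ from Theorem 3.1. As in Bickel and Levina (2008), let $T_\rho$ set to zero the entries of modulus at most $\rho$.

The matrices $\Theta_0=R_0^{-1}$ and $P_0$ have the same support. Suppose the columns of $\Theta_0$ have $l_1$-norm at most $M$. Following Cai, Liu and Luo (2011), let the $r$th column of $\hat\Theta$ minimize the $l_1$-norm of $z\in\mathbb C^p$ subject to $\|\hat Rz-e_r\|_{\max}\le M\rho$.

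**Corollary 3.1.** *On the event of Theorem 3.1:*

*(a) $T_\rho(\hat R)$ has no false edges and contains every edge with $|R_{0,rs}|>2\rho$. If $R_0$ has at most $\mathsf s$ non-zero entries per row, then $\|T_\rho(\hat R)-R_0\|\le2\mathsf s\rho$.*

*(b) Statement (a) also holds with $(\hat\Theta,\Theta_0,2M^2\rho)$ in place of $(\hat R,R_0,\rho)$.*

*Conversely, for $p\ge2$, no procedure recovers either graph with probability above $2/3$ for all models with $M\le2$ and at most one edge, of strength at least $c\delta(\ell)$.*

So $\delta(\ell)$ is the exact order of the weakest recoverable edge, with $M$ bounded in the case of the precision matrix.

### 3.4 Comparison to existing results

*Baek, Düker and Pipiras (2023):* Their setting is $\varepsilon=0$. With $m$ frequencies, the entrywise bound in their Proposition 3.5 is at least of order $(\log p/m^{1-2\Delta_2})^{1/4}\log N$. The sampling exponent in (1.2) does not deteriorate with the memory. Their theory also covers sub-Gaussian linear processes, whereas we assume that the clean series is Gaussian.

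*Independent observations:* Chen, Gao and Ren (2018) obtain $\sqrt{p/N}+\varepsilon$ in spectral norm, and Loh and Tan (2018) obtain $\sqrt{\log p/N}+\varepsilon$ entrywise. For $\Delta_1=0$, our rates for $R_0$ are these quantities raised to the power $2\beta/(2\beta+1)$.

*Blockwise methods:* Chave, Thomson and Ander (1987) and Kouamo, Lévy-Leduc and Moulines (2013) robustify across blocks or wavelet coefficients. Counting each affected block as lost gives the bound $L^{-\beta}+\varepsilon L$, and hence $\varepsilon^{\beta/(\beta+1)}$. That order is optimal for densities (Liu and Gao, 2019), but not here. For $\beta=2$ it is $\varepsilon^{2/3}$, while the optimal order is $\varepsilon^{4/5}$ at $d=0$ and its exponent tends to one as $d\to1/2$.

## 4 The choice of the tuning parameters and computation

The constants $c_0$, $C_1$ and $L_0$ depend only on $(\beta,K,\mu)$. The threshold in Corollary 3.1 also needs an upper bound on $\varepsilon$.

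Theorem 3.1 requires $O(p^2\log N)$ evaluations of (2.1). The projection on $\mathcal K$ is a semidefinite program of size $O(L)$. The quantities $F(\hat\Gamma)$ and $m(\hat\Gamma)$ are expectations of bounded functions. By Hoeffding's inequality, $N$ simulated draws approximate them within $C\sqrt{u/N}$ with probability $1-e^{-u}$, which is inside the error of Proposition 3.1. The entrywise procedure thus runs in randomized polynomial time. The estimator in Theorem 3.2 uses a net of the sphere, and its cost is exponential in $p$.

## 5 Conclusions

We have obtained matching upper and lower bounds for the low-frequency parameters of a contaminated Gaussian series, in any dimension and for any stationary memory. Three questions remain: a polynomial-time version of Theorem 3.2, the optimal dependence on $\mathsf s$ and $M$ in Corollary 3.1, and the exact rates for non-Gaussian clean series.

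## A Proofs of the main results

We use the Maurey–Pisier inequality (Pisier, 1986). If $\xi\sim\mathcal N(0,\Sigma)$, $g$ is Lipschitz and $q\ge2$, then
$$\|g(\xi)-\mathbb Eg(\xi)\|_q\le C\sqrt q\,\big\|\,|\Sigma^{1/2}\nabla g(\xi)|\,\big\|_q. \tag{A.1}$$
For $q=2$ the factor $C\sqrt q$ can be replaced by one (the Poincaré inequality). Moment bounds are turned into tail bounds by Markov's inequality with $q=2u$. All good events below depend on $X$ only, so they serve all contaminations at once.

**Proof of Proposition 3.1:** Note that $n\asymp N$, $\bar\sigma\le1$ and $\bar\sigma^2\le\sigma$. A centered Gaussian variable of variance at most one exceeds $\tau$ in modulus with probability at most $e^{-\tau^2/2}=\varpi^2$. Let $\Gamma$ be the covariance matrix of $(U_1,\dots,U_{2L})$ and $\Sigma$ that of $(U_1,\dots,U_{n+2L})$. By (3.1), $\Gamma\in\mathcal K$ and $\|\Sigma\|\le L\bar\sigma^2$.

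*The pilot:* We have $\mathbb E\cos(U_i\pm U_{i+j})=e^{-(\gamma_0\pm\gamma_j)}\in[e^{-2},1]$. The outliers change each empirical average by $O(\varepsilon)$. Each clean average is $2n^{-1/2}$-Lipschitz in $U$, so by (A.1) its deviation has $L^q$ norm $O(\bar\sigma\sqrt{qL/n})$. By Minkowski's inequality in $L^{q/2}$, the same bound holds for the $\|\cdot\|_*$ norm of the vectors of deviations. Projection on $\mathcal K$ does not increase the distance to $\Gamma$. Hence, with probability at least $1-e^{-u}$,
$$\omega:=\|\hat\Gamma-\Gamma\|_*\lesssim\varepsilon+\bar\sigma\sqrt{uL/N}. \tag{A.2}$$

*The statistic $T$:* One outlier changes $T$ by at most $2(\tau+1)/(n\sigma)$. Thus $|T^Y-T|\lesssim\varepsilon\tau/\sigma$. Also $\mathbb ET=F(\Gamma)$.

Let $A$ be the $n\times(n+2L)$ matrix with $A_{i,i+t}=k_t$. Put $z=\sin(A\psi(U)/\sigma)$ and $y=A'z$, with functions applied entrywise. Then $\partial_jT=-(n\sigma)^{-1}\psi'(U_j)y_j$ and $|y_j|\le1$. The last condition in (3.1) gives $|\Sigma^{1/2}y|^2=z'A\Sigma A'z\le L\sigma^2n$. Writing $\psi'=1-(1-\psi')$, we obtain
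$$|\Sigma^{1/2}\nabla T|\le\sqrt{\frac Ln}+\frac{\bar\sigma\sqrt L}{n\sigma}H,\qquad H^2=\sum_j(1-\psi'(U_j))^2.$$
The function $H$ is $O(1)$-Lipschitz and $\mathbb EH^2\lesssim n\varpi^2$. So (A.1) gives $\|H\|_q\lesssim\varpi\sqrt n+\bar\sigma\sqrt{qL}$. Since $\varpi\bar\sigma\le\sigma$, $\bar\sigma^2\le\sigma$ and $q=2u\lesssim n/L$, the $L^q$ norm of $|\Sigma^{1/2}\nabla T|$ is $O(\sqrt{L/n})$. By (A.1) again, with probability at least $1-e^{-u}$,
$$|T^Y-F(\Gamma)|\lesssim\varepsilon\tau/\sigma+\sqrt{uL/N}. \tag{A.3}$$

*The calibration:* This step holds for any two fixed matrices $\Gamma,\hat\Gamma\in\mathcal K$. Put $\Xi=\Gamma-\hat\Gamma$, so that $|\Xi_{11}|\le\omega$, $\|\Xi\|_F\le2L\omega$ and $|k'\Xi k|\le\sigma^2$. For $x\in[0,1]$, let $\Gamma_x=\hat\Gamma+x\Xi\in\mathcal K$, $\xi\sim\mathcal N(0,\Gamma_x)$ and $Q=\sigma^{-1}\sum_tk_t\psi(\xi_t)$.

The variable $Q-k'\xi/\sigma$ is centered. By the Poincaré inequality its variance is at most $\varpi^2\bar\sigma^2/\sigma^2\le1/100$. Therefore $F(\Gamma_x)\ge e^{-1/2}-1/10>1/2$.

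Write $m_x=m(\Gamma_x)\in[0.99,1]$ and $\zeta_t=k_t(\psi'(\xi_t)-m_x)$. Gaussian interpolation gives
$$\frac{d}{dx}F(\Gamma_x)=-\frac{\mathbb E\big[\cos Q\,(m_xk+\zeta)'\Xi(m_xk+\zeta)\big]}{2\sigma^2}-\frac{\Xi_{11}}{2\sigma}\mathbb E\Big[\sin Q\sum_tk_t\psi''(\xi_t)\Big].$$
The last term is $O(\omega\varpi^2/\sigma)$.

Let $\Omega$ be the covariance matrix of the centered vector $\zeta$. Then $\operatorname{tr}\Omega\le\varpi^2/L$. The Poincaré inequality, applied to linear combinations of the $\zeta_t$, gives $\|\Omega\|\lesssim\varpi^2\bar\sigma^2/L$. Consequently
$$\mathbb E|k'\Xi\zeta|\le\|\Xi\|_F\,|k|\,\|\Omega\|^{1/2}\lesssim\omega\varpi\bar\sigma,$$
$$\mathbb E|\zeta'\Xi\zeta|\le\operatorname{tr}\big((\Xi^2)^{1/2}\Omega\big)\le\|\Xi\|_F\,(\|\Omega\|\operatorname{tr}\Omega)^{1/2}\lesssim\omega\varpi^2\bar\sigma.$$
Interpolation also gives $|m_x-m_0|\lesssim\omega$, because $\psi'''$ is bounded. Since $\varpi\bar\sigma/\sigma^2=1/(10\bar\sigma)$, these bounds yield
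$$\frac{d}{dx}\log F(\Gamma_x)=-\frac{m_0^2\,k'\Xi k}{2\sigma^2}+O(\omega/\bar\sigma).$$
Integrating over $[0,1]$,
$$v=k'\hat\Gamma k+\frac{2\sigma^2}{m(\hat\Gamma)^2}\log\frac{F(\hat\Gamma)}{F(\Gamma)}+O(\sigma^2\omega/\bar\sigma).$$
Compare this with (2.1) and insert (A.2) and (A.3). ∎

**Proof of Theorem 3.1:** Fix $r,s$ and put $d=d_r\wedge d_s$. Call $L\in\mathcal L$ *admissible* for $(u,d)$ if $L^{-\beta}\ge\delta(u,d)$. Put $u_L=NL^{-2\beta-1}$. For admissible $L$ we have $u_L\ge u$ and $\varepsilon\le\varepsilon_d\le L^{-(\beta+1/2-d)}$. In particular $\log L\lesssim\log(1/\varepsilon)$, and so
$$\varepsilon\sqrt{1+d_-\log L}\;L^{1/2-d}+\sqrt{u_LL/N}\lesssim L^{-\beta},\qquad\sum_{L\text{ admissible}}e^{-u_L}\lesssim e^{-u}. \tag{A.4}$$
For large $L_0$ we also have $L\le N/16$. The following argument then applies at both scales $L$ and $2L$, with the same $u_L$.

By Lemma B.2, outside probability $Ce^{-u_L}$ we have $\sigma_j\asymp L^{d_j-1/2}$ for $j=r,s$. Only boundedly many powers of two satisfy this. By a union bound we may treat $\sigma_r$ and $\sigma_s$ as deterministic.

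For $x=e_r$ and $y=e_s$, the series (2.2) have at most $4\varepsilon N$ outliers, and
$$f_{U^\pm}(\lambda)\lesssim c_0^2\min\{1,(L\lambda)^2\}\max_j\Big(\frac{\sigma}{\sigma_j}\Big)^2|\lambda|^{-2d_j}, \tag{A.5}$$
with the maximum over the supports of $x$ and $y$. We have $\sigma\le\sigma_j$, $L^{2d_j}\asymp L\sigma_j^2$ and $|\hat k(\lambda)|^2\lesssim\min\{1,(L\lambda)^{-4}\}$. Hence all four conditions in (3.1) hold if $c_0$ is small. Moreover $\sigma\gtrsim L^{d-1/2}$, so $\tau^2\lesssim1+d_-\log L$. Proposition 3.1 and (A.4) give, outside probability $Ce^{-u_L}$,
$$|\hat B^\theta(x,y)-x'S^{-1}V^\theta S^{-1}y|\lesssim L^{-\beta}. \tag{A.6}$$

Together with Lemma B.1, this shows that
$$L^{1-d_r-d_s}\hat V^\theta_{rs}=\Re\big(J_\theta(d_r+d_s)G_{0,rs}\big)+O(L^{-\beta}).$$
The same holds for the pairs $(r,r)$ and $(s,s)$. For large $L_0$ it follows that
$$|\hat d_r(L)-d_r|\lesssim L^{-\beta},\qquad\hat\nu_r=L^{d_r-1/2}G_{0,rr}^{1/2}\,(1+O(L^{-\beta})), \tag{A.7}$$
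and likewise for $s$. The coefficients of $\Lambda_a$ are smooth in $a$, and $L^{d_r+d_s-\hat a}=1+O(L^{-\beta}\log L)$. So, outside probability $Ce^{-u}$, each of the three estimators satisfies $|\hat\vartheta(L)-\vartheta|\le b(L)$ for all admissible $L$.

Let $L_*$ be the largest admissible scale. Then $L_*^{-\beta}\asymp\delta(u,d)$. Since $b$ decreases on $[L_0,\infty)$, the rule (2.4) gives $\hat L\ge L_*$ and $|\hat\vartheta-\vartheta|\le3b(L_*)$. If no scale is admissible, then $\delta(u,d)\gtrsim1$ and the bounds are trivial. Take $s=r$ for the bound on $\hat d_r$, and finish with a union bound over $(r,s)$. ∎

**Proof of Theorem 3.2:** Take a $1/4$-net of the unit sphere with at most $9^p$ points. At each scale, choose a real matrix $A^\theta$ minimizing $\max|x'A^\theta y-\hat B^\theta(x,y)|$ over $x,y$ in the net. Define $\check R(L)$ by (2.3), using the entries of $SA^\theta S$ as the arguments of $\Lambda$. Select the scale by (2.4) in spectral norm, with $b(L)=C_1L^{-\beta}$. Let $\check R$ be a nearest Hermitian matrix, in spectral norm, with eigenvalues in $[K^{-2},K^2]$.

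Let $u'=C_2(p+u)$ with $C_2$ large, and consider the scales admissible for $(u',\Delta_1)$. Under Assumption 3, the outlier count and (A.5) hold for all unit vectors $x,y$. There are at most $C^p$ relevant choices of $(S,x,y)$. Hence, outside probability $C^pe^{-u'}\le e^{-u}$, (A.6) holds on the net and (A.7) holds for all $r$, at every admissible scale. It follows that $\|A^\theta-S^{-1}V^\theta S^{-1}\|\lesssim L^{-\beta}$.

Let $g(a)$ be $J_\theta(a)$ or a coefficient of $\Lambda_a$. Extend $g$ from $|a|\le1-2\mu$ to a smooth periodic function $\sum_jg_je^{ija}$ with $\sum_j(1+|j|)|g_j|\lesssim1$. For any matrix $A$,
$$\big(g(d_r+d_s)A_{rs}\big)_{r,s}=\sum_jg_j\,e^{ijD_0}Ae^{ijD_0}.$$
This matrix has norm $O(\|A\|)$. It changes by $O(L^{-\beta}\|A\|)$ when each $d_r$ is replaced by $\hat d_r(L)$. Lemma B.1 and (A.7) now give $\|\check R(L)-R_0\|\lesssim L^{-\beta}$. The selection argument of the previous proof yields $\|\check R-R_0\|\lesssim\delta(p+u)$.

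Finally, let $\hat g_r$ be $\Re\hat G_{rr}$ projected on $[K^{-1},K]$, and put $\check G_{rs}=(\hat g_r\hat g_s)^{1/2}\check R_{rs}$. Theorem 3.1 gives the bound for $\check G$. The eigenvalues of all these matrices are bounded below, so the bounds pass to the inverses. ∎

**Proof of Theorem 3.3:** Put $d=\Delta_1$ and $f_0=|\lambda|^{-2d}I$. Let $\chi$ be smooth and non-increasing, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. For $0<h\le1/2$, $0<a\le\mu/8$ and a real unit vector $x\perp e_1$, consider the spectral densities
$$\begin{aligned}f^M_r&=f_0+\varphi^Me_re_r',&\varphi^M(\lambda)&=|\lambda|^{-2d}\chi(|\lambda|/h)\big((h/|\lambda|)^{2a}-1\big),\\ f^R_x&=f_0+\varphi^R(e_1x'+xe_1'),\qquad&\varphi^R(\lambda)&=a|\lambda|^{-2d}\chi(|\lambda|/h).\end{aligned} \tag{A.8}$$
The first family is a smooth version of the alternatives in Giraitis, Robinson and Samarov (1997).

Take $a=c_3h^\beta$ with $c_3$ small. Under $f_r^M$ we have $d_r=d+a$, $G_{0,rr}=h^{2a}\in[1/2,1]$ and
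$$|G_{rr}(\lambda)-G_{0,rr}|=(1-\chi(\lambda/h))\,|\lambda^{2a}-h^{2a}|\lesssim a|\log(\lambda/h)|\,\mathbf 1_{\{\lambda\ge h/2\}}\lesssim c_3\lambda^\beta.$$
Under $f_x^R$ we have $G_0=R_0=I+a(e_1x'+xe_1')$ and $\|G(\lambda)-G_0\|\le a\mathbf 1_{\{\lambda\ge h/2\}}\le4c_3\lambda^\beta$. So all these series satisfy the conditions on $X$ in Assumptions 1 and 3.

Each of the following families, with $f_0$ added, is pairwise separated:

* $\{f^M_r\}_{r\le p}$, in maximum norm, by $a$ for $D_0$ and by $ca\log(1/h)$ for $G_0$ and $P_0$;
* $\{f^R_{e_s}\}_{2\le s\le p}$, in maximum norm, by $a$ for $R_0$ and $R_0^{-1}$;
* $\{f^R_x\}$, with $x$ in a $1/2$-separated set of at least $e^{cp}$ unit vectors, in spectral norm, by $ca$ for $G_0=R_0$ and its inverse.

With $\delta'=(2h)^\beta$ we have $a\asymp\delta'$ and $a\log(1/h)\asymp\delta'\log(e/\delta')$. It suffices to show that the hypotheses cannot be told apart when $\delta'$ is either term of the maximum in (1.2), truncated at one.

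*The outlier term:* Let $\varepsilon>0$ and $h=\frac12\varepsilon_d^{1/(\beta+1/2-d)}$. Since $\varepsilon_d\le\sqrt\varepsilon$, we have $\log(1/h)\ge\frac16\log(1/\varepsilon)$. By Lemma B.4, a sample $X$ from $f_0$ and a sample $X'$ from $f_1^M$ or $f^R_{e_2}$ can be coupled to differ, on average, in at most $Cc_3\varepsilon N\le\varepsilon N/4$ entries.

Under $f_0$, let the adversary draw $X'$ given $X$. It reports $Y=X'$ if at most $\varepsilon N$ entries differ, and $Y=X$ otherwise. By Markov's inequality, the law of $Y$ is within total variation $1/4$ of the clean law under the alternative. Every test therefore errs with probability at least $3/8$ under one of the two hypotheses.

*The sampling term:* Let $Y=X$ and $h=\frac12(1\wedge u/N)^{1/(2\beta+1)}$, where $u=\ell$ for the first two families and $u=p$ for the third. Then $Nh\ge1/2$. By Lemma B.5, each alternative has Kullback–Leibler divergence at most $Ca^2Nh\le Cc_3^2u$ from $f_0$.

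We use Theorem 2.5 of Tsybakov (2009). If there are $M\ge2$ alternatives with divergences at most $\alpha\log M$, $\alpha<1/8$, then the minimax error probability is at least
$$\frac{\sqrt M}{1+\sqrt M}\Big(1-2\alpha-\sqrt{2\alpha/\log M}\Big).$$
For small $c_3$ this exceeds $1/3$. If there is only one alternative, Pinsker's inequality gives the same conclusion. ∎

**Proof of Corollary 3.1:** Part (a) follows from $\|\hat R-R_0\|_{\max}\le\rho$, because the error of $T_\rho(\hat R)$ vanishes off the support of $R_0$ and is at most $2\rho$ on it.

For (b), the $r$th column $z_0$ of $\Theta_0$ is feasible. The minimizer $z$ thus has $l_1$-norm at most $M$, and $\|R_0z-e_r\|_{\max}\le2M\rho$. Since $z-z_0=\Theta_0(R_0z-e_r)$, we get $\|\hat\Theta-\Theta_0\|_{\max}\le2M^2\rho$. Now argue as in (a).

The converse follows from the testing bounds above for $f_0$ and $\{f^R_{e_s}\}$. ∎

## B Some technical results and their proofs

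### B.1 Bias and preliminary scale

**Lemma B.1.** *Under Assumption 1, for $\theta\in\{0,\theta_0\}$, the matrix*
$$L\cdot L^{-D_0}V^\theta(L)L^{-D_0}-\big(\Re(J_\theta(d_r+d_s)G_{0,rs})\big)_{r,s}$$
*has maximum norm $O(L^{-\beta})$. Under Assumption 3 the same holds in spectral norm.*

**Proof:** Put $\tilde G(\lambda)=(\lambda/2)^4\sin^{-4}(\lambda/2)\,G(\lambda)$ for $\lambda\le\pi$, and $\tilde G(\lambda)=0$ otherwise. In the relevant norm, $\tilde G(\lambda)-G_0=O(\lambda^\beta)$ for all $\lambda>0$. The filter that maps $X$ to $W$ has squared gain $4\sin^2(L\lambda/2)|\hat k(\lambda)|^2$. Substituting $x=L\lambda$, the matrix in question equals
$$2\Re\int_0^\infty e^{i\theta x}w(x)\,x^{-D_0}\big(\tilde G(x/L)-G_0\big)x^{-D_0}dx.$$
Its norm is at most $CL^{-\beta}\int_0^\infty w(x)x^\beta\max\{x,1/x\}^{1-2\mu}dx\lesssim L^{-\beta}$. ∎

**Lemma B.2.** *Suppose $L\ge L_0$, $u\ge1$ and $\varepsilon L^{1/2-d_r}+\sqrt{uL/N}\lesssim L^{-\beta}$. Then $\sigma_r\asymp L^{d_r-1/2}$ with probability at least $1-2e^{-u}$.*

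**Proof:** Put $\varsigma=L^{d_r-1/2}\in[1/L,1]$. The series $Z_r$ has bounded variance and spectral density $O(\max\{1,L\varsigma^2\})$. The series $W_r$ has spectral density $O(L\varsigma^2)$.

By Lemma B.1, $A=\operatorname{ave}_i|W_{r,i}|$ has mean of order $\varsigma$. By (A.1), $|A-\mathbb EA|\lesssim\varsigma L^{-\beta}$ outside probability $e^{-u}$. Since $x_+\le(x+1)_+^2$,
$$|\tilde\sigma_r-A|\le C\varepsilon\log L+B^2,\qquad B^2=\frac1n\sum_{i\le n+2L}\big(|Z_{r,i}|-\log L+1\big)_+^2.$$
Gaussian tails give $\mathbb EB^2\lesssim L^{-3}$, and $B$ is $n^{-1/2}$-Lipschitz. By (A.1), outside probability $e^{-u}$,
$$B^2\lesssim L^{-3}+\max\{1/L,\varsigma^2\}\,uL/N\lesssim\varsigma L^{-\beta}.$$
Hence $|\tilde\sigma_r-\mathbb EA|\lesssim\varsigma L^{-\beta}\log L$, which is less than $\mathbb EA/2$ for large $L_0$. ∎

### B.2 Coupling and divergence bounds

In this subsection $|d|\le1/2-\mu$. The series $X$ is centered, has bounded variances, and has spectral density $f\succeq\frac12|\lambda|^{-2d}I$.

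Let $\eta$ be the series obtained from $X$ by the filter with transfer function $(2\pi f)^{-1}$. Then $\mathbb E\eta_tX_l'=\mathbf 1_{\{t=l\}}I$. The spectral density of $\eta$ is $(2\pi)^{-2}f^{-1}$, whose entries are $O(|\lambda|^{2d})$. This bound and the Cauchy–Schwarz inequality give $\operatorname{Var}\eta_{r,t}\asymp1$.

Let $\Phi$ be a bounded measurable function of $(X_1,\dots,X_N)$ that changes by at most one when a single entry is changed. Let $\mathcal G_{r,t}$ be generated by the variables in the Gaussian space of $X$ that are orthogonal to $\eta_{r,t}$. Every entry of $X$ except $X_{r,t}$ is $\mathcal G_{r,t}$-measurable. Subtracting from $\Phi$ its value with $X_{r,t}$ set to zero shows that
$$\mathbb E[\xi\mid\mathcal G_{r,t}]=0\quad\Longrightarrow\quad|\mathbb E\,\Phi\xi|\le\mathbb E|\xi|. \tag{B.1}$$
We write $\hat\varphi(j)=\int e^{ij\lambda}\varphi(\lambda)d\lambda$.

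**Lemma B.3.** *Let $0<h\le1/2$. Let $\varphi$ be real, even, smooth and supported in $[-h,h]$, with $|\varphi^{(i)}|\le h^{-i}$ for $i=0,1,2$. Then, for all $r,s$,*
$$\Big|\operatorname{Cov}\Big(\Phi,\sum_{t,l=1}^N\hat\varphi(t-l)\,\eta_{r,t}\eta_{s,l}\Big)\Big|\lesssim\frac{Nh^{1/2+d}}{\sqrt{1+d_-\log(1/h)}}.$$

**Proof:** Let $\alpha_t$ and $\tilde\alpha_l$ be $\eta_{r,t}$ and $\eta_{s,l}$ scaled to unit variance. Put
$$\rho_{tl}=\mathbb E\alpha_t\tilde\alpha_l,\qquad c_{tl}=\hat\varphi(t-l),\qquad V_t=\sum_{l=1}^Nc_{tl}\tilde\alpha_l,\qquad\kappa_t=\mathbb E\alpha_tV_t,\qquad\nu=h^{1/2+d}.$$
We must bound $\mathbb E[\Phi\sum_t(\alpha_tV_t-\kappa_t)]$.

Let $w_j=h/(1+h^2j^2)$, so that $\sum_jw_j\lesssim1$ and $w*w\lesssim w$. Integration by parts gives $|\hat\varphi(j)|\lesssim w_j$ and $|\hat\varphi(j+1)-\hat\varphi(j)|\lesssim hw_j$. Summation by parts then gives $|\sum_{l=1}^Nc_{tl}e^{il\lambda}|\lesssim\min\{1,h/|\lambda|\}$. Hence
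$$\mathbb EV_t^2\lesssim\int_0^\pi\min\{1,h^2/\lambda^2\}\,\lambda^{2d}d\lambda\lesssim\nu^2.$$
The variable $V_t-\kappa_t\alpha_t$ is $\mathcal G_{r,t}$-measurable, and $\alpha_t$ is independent of $\mathcal G_{r,t}$. So (B.1) applies to $\alpha_tV_t-\kappa_t$ and gives the bound $CN\nu$. This proves the lemma for $d\ge0$.

Now let $d<0$. We first show that squared correlations are small compared with $\nu^2$. Let $(\varrho_j)$ be any auto- or cross-correlation sequence of the components of $\eta$. Split its spectral density at $|\lambda|=h$, and apply Parseval's identity to the outer part. This gives
$$\sum_jw_j\varrho_j^2\lesssim h^{2+4d}+h\int_h^\pi\lambda^{4d}d\lambda\lesssim\nu^2h^{2\mu|d|}. \tag{B.2}$$
The last step uses $1+2d\ge2\mu$, the bound $\lambda^{4d}\le h^{2d(1-\mu)}\lambda^{2d(1+\mu)}$ for $\lambda\ge h$, and $2|d|(1+\mu)\le1-\mu$. By the Cauchy–Schwarz inequality, (B.2) implies $|\kappa_t|\lesssim\nu h^{\mu|d|}$.

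For the rest of this proof, put
$$\tau^2=1+\mu|d|\log(1/h),\qquad g(z)=\tau^{-1}e^{-\tau^2/2}\sinh(\tau z),\qquad q(z)=z-g(z).$$
For standard normal $\alpha$ we have $\mathbb Eg(\alpha)=0$, $\mathbb E\alpha g(\alpha)=\mathbb Eg'(\alpha)=1$ and $\mathbb E|g(\alpha)|\le1/\tau$. For a standard normal pair $(\alpha,\alpha^*)$ with correlation $\varrho$,
$$\mathbb Eq(\alpha)q(\alpha^*)=\frac{\sinh(\tau^2\varrho)-\tau^2\varrho}{\tau^2},\qquad\mathbb Eq'(\alpha)q'(\alpha^*)=\cosh(\tau^2\varrho)-1. \tag{B.3}$$
Both are at most $e^{\tau^2}\varrho^2$ in modulus.

We have the identity $\sum_t(\alpha_tV_t-\kappa_t)=\sum_tA_t+\sum_lB_l+\sum_tC_t$, where
$$A_t=g(\alpha_t)V_t-\kappa_t,\qquad B_l=\sum_{t=1}^Nc_{tl}\big(q(\alpha_t)\tilde\alpha_l-\rho_{tl}q'(\alpha_t)\big),\qquad C_t=\kappa_tq'(\alpha_t).$$

Write $A_t=g(\alpha_t)(V_t-\kappa_t\alpha_t)+\kappa_t(\alpha_tg(\alpha_t)-1)$. Then $A_t$ and $C_t$ are centered given $\mathcal G_{r,t}$. Since $zg(z)\ge0$ and $g'\ge0$,
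$$\mathbb E|A_t|+\mathbb E|C_t|\le\|V_t\|_2/\tau+4|\kappa_t|\lesssim\nu/\tau.$$

Next, $\alpha_t-\rho_{tl}\tilde\alpha_l$ is $\mathcal G_{s,l}$-measurable. Gaussian integration by parts in $\tilde\alpha_l$ shows that $B_l$ is centered given $\mathcal G_{s,l}$. By (B.2), (B.3) and $w*w\lesssim w$,
$$\mathbb E|B_l|\le\Big\|\sum_tc_{tl}q(\alpha_t)\Big\|_2+\Big\|\sum_tc_{tl}\rho_{tl}q'(\alpha_t)\Big\|_2\lesssim e^{\tau^2/2}\nu h^{\mu|d|}\lesssim\nu e^{-\tau^2/2}\lesssim\frac\nu\tau.$$
Applying (B.1) to each of the $3N$ terms completes the proof. ∎

The last two lemmas use a dyadic decomposition of $\varphi\in\{\varphi^M,\varphi^R\}$ from (A.8). Let $h_j=2^{-j}h$. Define $\varphi_j$ by replacing $\chi(|\lambda|/h)$ with $\chi(|\lambda|/h_j)-\chi(2|\lambda|/h_j)$. Then $\varphi=\sum_{j\ge0}\varphi_j$, and each $\varphi_j$ is non-negative and supported in $h_j/4\le|\lambda|\le h_j$. Since $a\le\mu/8$,
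$$|\varphi_j^{(i)}|\lesssim a(j+1)2^{2aj}h_j^{-2d-i}\lesssim a_jh_j^{-2d-i},\qquad a_j=a2^{\mu j/2},\qquad i=0,1,2. \tag{B.4}$$

**Lemma B.4.** *Let $f_1$ be $f^M_1$ or $f^R_{e_2}$, for any $0<h\le1/2$ and $0<a\le\mu/8$. Centered Gaussian samples of length $N$ from $f_0$ and $f_1$ can be coupled so that the expected number of differing entries is at most*
$$\frac{CNah^{1/2-d}}{\sqrt{1+d_-\log(1/h)}}.$$

**Proof:** The Hamming distance is a bounded lower semicontinuous metric. By Kantorovich–Rubinstein duality (Villani, 2003, Theorem 1.14), the smallest expected Hamming distance equals $\sup_\Phi(\mathbb E_1\Phi-\mathbb E_0\Phi)$, with $\Phi$ as above.

For $z\in[0,1]$, the density $f_z=f_0+z(f_1-f_0)$ satisfies the conditions of this subsection. Stack $X_1,\dots,X_N$ into a vector $\mathbf X$ with covariance matrix $\Sigma_z$, and stack $\eta_1,\dots,\eta_N$ into $\boldsymbol\eta$. Put $\Xi=\Sigma_1-\Sigma_0$ and $\mathbf y=\Sigma_z^{-1}\mathbf X$. Then $\mathbf y=\mathbb E_z[\boldsymbol\eta\mid\mathbf X]$, and $\boldsymbol\eta-\mathbf y$ is independent of $\mathbf X$. Differentiating the Gaussian density gives
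$$\frac{d}{dz}\mathbb E_z\Phi=\frac12\operatorname{Cov}_z(\Phi,\mathbf y'\Xi\mathbf y)=\frac12\operatorname{Cov}_z(\Phi,\boldsymbol\eta'\Xi\boldsymbol\eta).$$
The last quadratic form is $\sum_{t,l}\hat\varphi^M(t-l)\eta_{1,t}\eta_{1,l}$ or $2\sum_{t,l}\hat\varphi^R(t-l)\eta_{1,t}\eta_{2,l}$. Apply Lemma B.3 to each $\varphi_j$, using (B.4). The derivative is then at most
$$\frac{CN\sum_ja_jh_j^{1/2-d}}{\sqrt{1+d_-\log(1/h)}}.$$
The sum is $O(ah^{1/2-d})$ because $1/2-d\ge\mu$. Integrate over $z$. ∎

**Lemma B.5.** *If $Nh\ge1/2$, a sample of length $N$ from any density in (A.8) has Kullback–Leibler divergence $O(a^2Nh)$ from a sample from $f_0$.*

**Proof:** Let $\mathsf T(\varphi)=(\hat\varphi(t-l))_{t,l\le N}$, $\mathsf T_0=\mathsf T(|\lambda|^{-2d})$ and $B(\varphi)=\mathsf T_0^{-1/2}\mathsf T(\varphi)\mathsf T_0^{-1/2}$. Each alternative dominates $f_0/2$, and $x-\log(1+x)\le x^2$ for $x\ge-1/2$. So the divergence is at most $\|B(\varphi)\|_F^2$.

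By (B.4), $0\preceq B(\varphi_j)\preceq Ca_jI$. In the notation of the previous proof, $\operatorname{Cov}\mathbf y\preceq\operatorname{Cov}\boldsymbol\eta$, and hence $\mathsf T_0^{-1}\preceq\mathsf T(|\lambda|^{2d})$. The squared Dirichlet kernel is $O(\min\{N^2,x^{-2}\})$. With $|\cdot|$ denoting distance on the circle,
$$\begin{aligned}\operatorname{tr}B(\varphi_j)&\lesssim a_jh_j^{-2d}\int_{-\pi}^\pi\min\{N^2,x^{-2}\}\int_{-h_j}^{h_j}|\lambda-x|^{2d}\,d\lambda\,dx\\&\lesssim a_jh_j\int_{-\pi}^\pi\min\{N^2,x^{-2}\}\big(1+(|x|/h_j)^{1-2\mu}\big)dx\\&\lesssim a_j\big(Nh_j+(Nh_j)^{2\mu}\big)\lesssim a_j2^{-2\mu j}Nh.\end{aligned}$$
Therefore $\|B(\varphi_j)\|_F\lesssim a_j2^{-\mu j}\sqrt{Nh}$. Summing over $j$ gives $\|B(\varphi)\|_F\lesssim a\sqrt{Nh}$. ∎
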